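# A few left turns would not have helped

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawler predicted that for every $\alpha>-1/2$ the Laplacian-$\alpha$ random walk on $\mathbb Z^2$ converges to $\mathrm{SLE}_\kappa$ with $\kappa=6/(2\alpha+1)$. Kozma and Yadin showed that the limiting case $\alpha=\infty$ fails. Working in the half-plane, we disprove the prediction for every sufficiently large finite $\alpha$, and also for every $\alpha$ near $-1/2$. For large $\alpha$ the walk is almost indifferent to its target, and any $\mathrm{SLE}_\kappa$ limit must have $\kappa$ close to $6$ rather than to $0$.

## 1 Introduction

The Laplacian-$\alpha$ random walk [LEP] is a self-avoiding path which weights each possible step by the $\alpha$-th power of a harmonic function. For $\alpha=1$ it is loop-erased random walk [L87], whose scaling limit is $\mathrm{SLE}_2$ [LSW]. Rohde and Schramm [RS] asked which other exponents lead to SLE, and with which $\kappa$. Lawler [L06] gave a heuristic answer: $\kappa=6/(2\alpha+1)$ for all $\alpha>-1/2$. For approaches from physics see [H, PSW].

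The closest earlier result is that of Kozma and Yadin [KY]. They proved that for $\alpha=\infty$ a walk aimed at a typical point of $\mathbb Z^2$ follows an axis forever, and so does not approximate $\mathrm{SLE}_0$. Their induction needs the entire past to be straight. For fixed finite $\alpha$ the walker keeps turning, and to our knowledge the prediction had not been refuted for any such $\alpha$.

We work in the half-plane, so that the walk can be compared directly with chordal SLE. Points of $\mathbb Z^2$ are written as complex numbers.

**Definition.** Let $\gamma_0=0$ and $K_t=\gamma[0,t]\cup\{z\in\mathbb Z^2:\operatorname{Im}z\le0\}$. Let $f^\pm_t(x)$ be the probability that simple random walk from $x$ first hits $K_t$ at $\pm N$. The *Laplacian-$\alpha$ walk with target $\pm N$* chooses $\gamma_{t+1}$ among the neighbors $x$ of $\gamma_t$ with probability proportional to $f_t^\pm(x)^\alpha$, where $0^\alpha=0$. Its law is $\mathbf P^\pm$.

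Let $W$ be the Loewner driving function of $\gamma/N$, with half-plane capacity $2s$ at time $s$. We say that the walk *converges to $\mathrm{SLE}_\kappa$* if, for all small $a>0$, the $\mathbf P^+$-law of $W$ stopped at $a^2\wedge\inf\{s:|W_s|=a\}$ converges as $N\to\infty$ to the corresponding law for $\mathrm{SLE}_\kappa$ from $0$ to $1$. Uniform convergence of the curves implies this [Y].

Put $\varepsilon(\alpha)=1$ for $\alpha\le1$ and $\varepsilon(\alpha)=\exp(-\alpha^c)$ for $\alpha>1$, where $c>0$ is a small universal constant.

**Theorem 1.** *There is a universal $C$ such that, if the Laplacian-$\alpha$ walk converges to $\mathrm{SLE}_\kappa$ for some $\alpha\in\mathbb R$ and $\kappa\ge0$, then*
$$(\kappa-6)^2\le C\kappa\,\alpha^2\varepsilon(\alpha).$$
*In particular, there are $\alpha_0>-1/2$ and $\alpha_1<\infty$ such that the walk does not converge to $\mathrm{SLE}_{6/(2\alpha+1)}$ for any $\alpha\in(-1/2,\alpha_0)\cup(\alpha_1,\infty)$.*

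Behind this is an estimate which assumes no scaling limit. Fix a small universal $\delta>0$. Given $s>0$, let $\tau$ be the first time at which $|\gamma_t|\ge\delta N$ or $\gamma[0,t]/N$ has capacity at least $2s$.

**Theorem 2.** *For all $\alpha\in\mathbb R$ and $s>0$, the relative entropy $H_N$ of the $\mathbf P^+$-law of $\gamma[0,\tau]$ with respect to its $\mathbf P^-$-law satisfies*
$$\limsup_{N\to\infty}H_N\le C\alpha^2\varepsilon(\alpha)\,s.$$

In short, the target can only influence steps whose outcome is in doubt, and for large $\alpha$ there are too few of them.

The proof compares two numbers. A walker that has been going straight, with nothing else nearby, continues for about $(\sqrt2)^\alpha$ steps. This is the mechanism found in [KY], with its exact constant. On the other hand, a walker entering fresh territory can start such a run with probability roughly $1.23^{-\alpha}$ or more, however tangled its past. Since $1.23<\sqrt2$, there is a long range of scales on which the path advances by straight runs. We deduce that turns carry very little of the capacity. A separate deterministic estimate shows that steps carrying little capacity carry little information about the target.

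### 1.1 Generalizations and speculations

We do not compute $\alpha_0$ or $\alpha_1$, and we do not decide the prediction between them. Nor do we show that a scaling limit exists, or describe the path as completely as [KY] do for $\alpha=\infty$. We expect the radial and whole-plane versions to behave similarly, but do not prove it. The comparison of $1.23$ with $\sqrt2$ is specific to the square lattice.

### 1.2 Acknowledgements

Several tools are borrowed. Lemma 2 uses the Carleson argument of [CFMS] and the box argument of [BB]. Related uniform lattice estimates appear in [KL, C, CW]. The iteration in Lemma 3 is in the style of [AL]. The slit-plane calculation is close to [BS, KW]. The end of Lemma 10 is Widman's hole-filling trick [W].

## 2 Proof

### Notation

$X$ is simple random walk, with law $\mathbb P_x$ and hitting times $T(\cdot)$. We put $\Delta h(x)=\sum_{y\sim x}(h(y)-h(x))$. For a disc $U=B(z,r)$ we write $2U=B(z,2r)$, and $Q_M=[-M,M]^2$. The constants $c,C$ are universal. The symbol $o(1)$ refers to $N\to\infty$ with $\alpha,s$ fixed, uniformly in the path.

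We freely use the Harnack inequality, difference estimates, gambler's ruin and the Beurling estimate [LL, LL04]. The last says that a walk started within distance $\rho$ of an unbounded connected set (diagonal connections allowed) travels distance $r$ without hitting it with probability at most $C(\rho/r)^{1/2}$. Standard facts on conformal maps and Brownian motion are in [L05].

### Harmonic functions near a rough boundary

Let $A$ be the unbounded component of $\mathbb Z^2\setminus K_t$, or the complement of one of the slits in Lemma 6. Let $\Omega$ be the interior of the union of the closed unit squares centered in $A$. It is simply connected. Its hyperbolic metric is comparable to $|dz|/\operatorname{dist}(z,\partial\Omega)$, so neighbors in $A$ are at bounded hyperbolic distance.

Fix $x\in A$ and a conformal map $g:\Omega\to\mathbb H$ with $g(\infty)=\infty$ and $g(x)=iy_0$. For $y\ge y_0$ put
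$$z(y)=g^{-1}(iy),\qquad d(y)=\operatorname{dist}(z(y),\partial\Omega),\qquad D(y)=\{v\in A:|g(v)|\le y\},$$
and let $v(y)$ be a vertex nearest to $z(y)$. By Koebe's theorem, $\log d$ is a $2$-Lipschitz function of $\log y$. In the next three lemmas all lattice functions vanish off $A$, and no constant depends on $A$.

**Lemma 1.** *There are $m,\beta>0$ such that:*

*(a) If $h$ is positive and harmonic in $D(Cy)$ and $v\in D(y)$, then $h(v)/h(v(y))$ and its reciprocal are at most $C(y/\operatorname{Im}g(v))^m$.*

*(b) For a walk from $v$, the probability that $|g(X)-g(v)|$ reaches $r$ before $X$ leaves $A$ is at most $C(\operatorname{Im}g(v)/r)^\beta$.*

*Proof.* (a) Let $z$ lie on a hyperbolic geodesic with endpoints in $A\cup\{\infty\}$, and join the endpoints by a lattice path in $A$. This path and its reflection in the geodesic together separate $z$ from $\partial\Omega$. So Brownian motion from $z$ hits the path before $\partial\Omega$ with probability at least $1/2$. The path keeps distance $1/2$ from $\partial\Omega$, and Beurling's estimate gives $\operatorname{dist}(z,\partial\Omega)\ge c$.

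Hence every such geodesic is followed, at bounded hyperbolic distance, by a lattice path. Along it Harnack's inequality loses a constant factor per unit of hyperbolic length. The geodesic from $v$ to $v(y)$ has length at most $\log(y/\operatorname{Im}g(v))+C$.

(b) Normalize $g(v)=i$. By iteration it suffices to find $L$ such that $|g(X)|$ exceeds $L^2$ with probability at most $1/2$. Let $\rho=\operatorname{dist}(v,\partial\Omega)$. Choose $C_1$ so that the walk exits $U=B(v,C_1\rho)$ before leaving $A$ with probability at most $1/4$.

By the length–area inequality, for some $r\in[L,L^2]$ the crosscut $\{|g|=r\}$ has length $\ell\le C\rho/\sqrt{\log L}$ inside $4U$. If it meets $2U$, it therefore lies within distance $\ell$ of one boundary point. If $\ell<1/2$, the walk cannot cross it. Otherwise, crossing it inside $U$ requires hitting a disc of radius $3\ell$ centered at distance at least $\rho$ from $v$. The probability of this tends to $0$ as $L\to\infty$. ∎

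**Lemma 2.** *Let $h,k$ be harmonic in $D(Cy)$, with $h$ positive. Then*

*(a) $\max_{D(y)}h\le Ch(v(y))$;*

*(b) $\max_{D(y)}|k|/h\le C\max_{D(Cy)}|k|/h(v(y))$;*

*(c) $\operatorname{osc}_{D(y)}(k/h)\le\frac12\operatorname{osc}_{D(Cy)}(k/h)$.*

*Proof.* Normalize $y=1$ and $h(v(1))=1$.

(a) Let $v$ maximize $h(v)(2-|g(v)|)^m$ over $D(2)$, and put $r=2-|g(v)|$. Where $|g-g(v)|\le r/2$ we have $h\le2^mh(v)$. Stop the walk from $v$ when $|g(X)-g(v)|$ reaches $cr$. Lemma 1(b) gives $1\le C(\operatorname{Im}g(v)/r)^\beta$. Lemma 1(a) then gives $h(v)r^m\le C$.

(b) It suffices to show that the walk from $v\in D(1)$ exits $D(2)$ before leaving $A$ with probability at most $Ch(v)$. Stop the walk on exiting $D(2)$, and let $T_j$ be the first time that $h(X)\ge2^{-j}$. Optional stopping gives $\mathbb P_v[T_j<\infty]\le2^jh(v)$.

Before $T_j$ we have $\operatorname{Im}g(X)\le C2^{-j/m}$. By repeated use of Lemma 1(b), the chance of moving a $g$-distance $j^{-2}$ in this region is at most $C\exp(-c2^{j/m}/j^2)$. To exit within $A$, the walk must either have $T_2<\infty$, or make such a move after $T_{j+1}$ and before $T_j$ for some $j\ge2$. Sum over $j$.

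(c) Replace $k$ by a combination of $k$ and $h$ so that $k/h$ has minimum $0$ and maximum $1$ on $D(C)$. One of $k$ and $h-k$ is at least $1/2$ at $v(1)$. By (a) and (b), that function is at least $ch$ on $D(1)$. So the oscillation shrinks by a factor $1-c$. Iterate and enlarge $C$. ∎

Part (c) gives Hölder decay. Where the geodesic stays far from the boundary, the decay is linear.

**Lemma 3.** *There are $\beta',c_0>0$ such that the following holds. Suppose $y\le y'$ and $\int_y^{y'}d(r)^{-\beta'}\,dr/r\le c_0$. If $h,k$ are harmonic in $D(Cy')$ and $h$ is positive, then*
$$h(v(y))\ge c\frac y{y'}h(v(y')),\qquad \operatorname{osc}_{D(y)}\frac kh\le C\frac y{y'}\operatorname{osc}_{D(y')}\frac kh.$$

*Proof.* We may assume that $y'/y$ is large. Write $\|\cdot\|_r$ for the maximum norm on $D(r)$, and $e(r)=d(r)^{-\beta'}$.

*Approximation.* Suppose $\|k\|_r\le1$ and $d(r)$ is large. We claim that there is a harmonic function $\tilde k$ on $B(0,cr)$, odd under conjugation and bounded by $1$, with
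$$\|k-\tilde k\circ g\|_{cr}\le Ce(r).\tag{1}$$
If $k\ge0$, then $\tilde k\ge0$ in the upper half-disc.

Take $r=1$ and $\sigma=d(1)^{-1/8}$. Let $P$ be an upper half-disc of small fixed radius centered at $i\sigma$. Points of $g^{-1}(P)$ are at distance $\rho\ge c\sigma^2d(1)$ from $\partial\Omega$. Smooth $k$ by setting $k^*(z)=\sum_vk(v)\chi(z-v)$, where $\chi$ is the tensor product of centered cubic B-splines. This operation changes quadratic polynomials only by constants. The difference estimates up to third order therefore show that $k^*-k=O(\rho^{-1})$ and that the continuous Laplacian of $k^*$ is $O(\rho^{-3})$.

So $k^*\circ g^{-1}$ has Laplacian $O(\sigma^{-4}/d(1))$ in $P$. By Lemma 1(b) it is $O(\sigma^\beta)$ on the flat side of $P$. Take the harmonic function in $P$ with the same values on the arc and value $0$ on the flat side. Shift it down by $i\sigma$ and reflect it. The maximum principle gives (1) on a smaller disc. Below height $\sigma$, both functions are $O(\sigma^\beta)$. Note also that $g(A)$ is $C\sigma$-dense in the half-disc.

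*One step.* Let $p_q=\operatorname{Im}(g^q)$ for $q=1,2$, and suppose $\|k-bp_q\|_r\le Er^q$. By (1) and density, $\tilde k(\zeta)-b\operatorname{Im}\zeta^q$ is $O((E+e(r)|b|)r^q)$ on $B(0,cr)$. Expand it to order $q$. For small $\theta$ we obtain $a,b'$, with $a=0$ when $q=1$, such that
$$|a|/r+|b'-b|\le C(E+e(r)|b|),\qquad \|k-ap_1-b'p_q\|_{\theta r}\le E'(\theta r)^q,$$
$$E'\le C\theta E+C\theta^{-q}e(r)(E+|b|).\tag{2}$$
Fix $\theta$ small, and then $c_0$ small. Along a geometric sequence of ratio $\theta$ in $[y,y']$, the sum of the $e(r)$ is then as small as we wish. So when (2) is iterated, the errors $E$ are summable and $|b|$ stays below a constant times the initial value of $E+|b|$.

*Iteration.* Normalize $h(v(y'))=y'$. By positivity, the linear coefficient of $\tilde h$ at scale $y'$ is of order $1$. After descending by a large fixed factor we thus have $\|h-b_hp_1\|_r\le C\theta^3r$ with $b_h\asymp1$. By (2) with $q=1$ this persists at all subsequent scales. This proves the first claim.

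Let $\omega=\operatorname{osc}_{D(y')}(k/h)$. Subtracting a multiple of $h$, we may assume $\|k\|_{y'}\le C\omega y'$. Iterate with $q=2$, starting from $b=0$, and after each step subtract $(a/b_h)h$ from $k$. This removes the term $ap_1$ and changes only the constant in (2). At scale $r$ the resulting function has norm at most $C\omega r^2/y'$. Apply Lemma 2(b) and the first claim at $r\asymp y$. ∎

### Weights of steps

Let $G_t$ be the Green function of the walk killed on $K_t$. Put $\hat G_t=G_t\wedge1$ and $d_t(z)=\operatorname{dist}(z,K_t)$. The Beurling and Harnack estimates give, for $z\notin K_t$,
$$G_t(z,z)=\tfrac2\pi\log d_t(z)+O(1),\qquad \hat G_t(x,z)\asymp\mathbb P_x[T(B(z,d_t(z)/2))<T(K_t)].\tag{3}$$
Since $\hat G_t(\cdot,z')$ is superharmonic, it follows that
$$\hat G_t(x,z')\ge c\,\hat G_t(x,z)\hat G_t(z,z').\tag{4}$$
Decomposing closed walks at their visits to $\gamma_{t+1}$ gives
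$$G_t(z,z)-G_{t+1}(z,z)=\frac{G_t(\gamma_{t+1},z)^2}{G_t(\gamma_{t+1},\gamma_{t+1})},\qquad 1\le G_t(\gamma_{t+1},\gamma_{t+1})\le4.\tag{5}$$

Choose $J$ with $\sqrt\delta N\le2^J<2\sqrt\delta N$. Put $o=i2^J$ and $u_t=G_t(\cdot,o)$. Then $u_t(v)\le1\wedge(C\operatorname{Im}v/N)$ on the upper half of $B(0,2\delta N)$.

We say that step $t<\tau$ is *located* at $\gamma_{t+1}$ and has *weight* $\nu_t=u_t(\gamma_{t+1})^2$. We write $\nu(I)$ for the weight of a set of steps, $\nu(S)$ for the weight of the steps located in a region $S$, and $\|\nu\|$ for the total weight. Different steps destroy different closed walks from $o$, so (5) implies
$$\sum_{t'\ge t:\ \gamma_{t'+1}\in S}\nu_{t'}\le4\max_Su_t\cdot\mathbb P_o[T(S)<T(K_t)].\tag{6}$$

Call a family of vertices *$\rho$-sparse* if each disc of radius $\rho\ge1$ contains at most $C$ of its members.

**Lemma 4.** *There is a constant $\Lambda$ for which the following hold. Here $U$ is a disc of radius $r$ with $o\notin2U$.*

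*(a) If $d_{t_1}(z)>\Lambda\rho$ and $d_{t_2}(z)\le\rho$, then $\hat G_{t_2}(z,z')^2\le C\sum G_t(\gamma_{t+1},z')^2$, where the sum is over steps $t\in[t_1,t_2)$ located in $B(z,\Lambda\rho)$.*

*(b) For a $\rho$-sparse family with $d_t(z)\le C\rho$ we have $\sum_z\hat G_t(z,z')\le C$. If the family lies in $U$ and $r/\rho$ is large, then $\sum_zu_t(z)^2\le C(\rho/r)^{1/2}\max_{2U}u_t^2$.*

*(c) If $K_t$ meets $U$ and $r$ is large, the steps in $U$ from time $t$ on weigh at most $C\max_{2U}u_t^2$.*

*(d) Suppose each member $z$ of a $\rho$-sparse family has a time $t(z)\le\tau$ with $d_{t(z)}(z)\le C\rho$, and the numbers $d_{t(z)}(z')$ are all comparable. Then $\sum_z\hat G_{t(z)}(z,z')^2\le C$. For $z'=o$ the sum is at most $C(\|\nu\|+\rho/N)$.*

*Proof.* (a) Assume $z\notin K_{t_2}$, and increase $t_1$ to the last time with $d_t(z)>\Lambda\rho$. At that time the closed walks from $z$ which leave $B(z,\Lambda\rho)$ have total mass $O(1)$, by (3). Only these can be destroyed by steps outside the disc. But $G_t(z,z)$ drops by at least $\frac2\pi\log\Lambda-O(1)$. For large $\Lambda$, the steps inside the disc therefore have $\sum G_t(\gamma_{t+1},z)^2\ge1$. Now use (4), the bound $G_t(\gamma_{t+1},z)\le4$, and monotonicity in $t$.

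(b) By (3), $\hat G_t(z,z')$ is at most $C$ times the probability that the walk from $z'$ first hits $K_t$ in $B(z,C\rho)$. These discs have bounded overlap, which gives the first claim. On $2U$, the hitting distribution of $K_t$ from $o$ equals $\frac14\Delta u_t$. Summing against a smooth cutoff gives
$$\mathbb P_o[X_{T(K_t)}\in\tfrac32U]\le C\max_{2U}u_t.\tag{7}$$
So $\sum_zu_t(z)\le C\max_{2U}u_t$. By Beurling's estimate, each term is at most $C(\rho/r)^{1/2}\max_{2U}u_t$.

(c) A walk from $U$ circles $U$ inside $\frac32U$, and so hits $K_t$ there, with probability at least $c$. Combine (6) and (7).

(d) Let $t_1=\min_z t(z)$. The points with $d_{t_1}(z)\le C\Lambda\rho$ are handled by (b). To the others apply (a). Each step is used boundedly often, and the resulting sum is bounded by (5) and (3). For $z'=o$ take $t_1=0$, and note that the points of the first kind have $\hat G_0(z,o)\le C\rho/N$. ∎

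Let $\omega_t$ be the oscillation of $\log(f_t^+/f_t^-)$ over the neighbors of $\gamma_t$ in $A$. For $t<\tau$ these neighbors are the possible moves under both laws. Narrow passages prevent us from comparing $\omega_t^2$ with $\nu_t$ term by term, but we can compare sums.

**Lemma 5.** *There is $\vartheta\in(0,1)$ such that, for every possible path and every set $I$ of steps,*
$$\|\nu\|\le Cs+o(1),\qquad\max_{t<\tau}\omega_t=o(1),\qquad\sum_{t\in I}\omega_t^2\le C(s+o(1))^{1-\vartheta}\nu(I)^\vartheta.$$

*Proof.* By (5),
$$\|\nu\|\le4\mathbb E_o\,u_0(X_{T(K_\tau)})\le CN^{-1}\mathbb E_o\operatorname{Im}X_{T(K_\tau)}.$$
Couple $X$ with Brownian motion. By Beurling's estimate, when one of them hits the boundary the other is likely to hit it nearby. So the last expectation is within $o(N)$ of its Brownian counterpart. That is at most $C\operatorname{hcap}(\gamma[0,\tau])/N\le C(s+o(1))N$.

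Fix $t<\tau$. Use the earlier notation with $x=\gamma_{t+1}$ and $g'(\infty)=1$, so that $g(z)=z+O(\delta N)$. Any two possible moves are joined by a free arc of the eight vertices around $\gamma_t$. Otherwise a closed curve through $K_t$ would separate them. So all possible moves lie in $D(Cy_0)$.

For $1\le j\le J$ let $y_j$ be the first $y\ge y_0$ with $d(y)=2^j$. Put $z_0=x$ and $z_J=o$. For the other $j$, let $z_j$ be a point of $2^{(j-3)^+}\mathbb Z^2$ nearest to $z(y_j)$. Then $d_t(z_j)\asymp2^j$, and $z_j$ is at bounded hyperbolic distance from $z(y_j)$.

For small $\delta$, both $f^\pm_t$ are harmonic in $D(Cy_J)$. By Lemma 2 their ratio, suitably normalized, is bounded above and below there. Lemma 2(c) now gives $\omega_t\le C(y_0/y_J)^c=o(1)$.

Put $n_j=\log(y_{j+1}/y_j)$. Call $j<J$ *bad* if $n_j>\sqrt j$ or $j<j_0$, where $j_0$ is a large constant. Since $d\le2^{j+1}$ on $[y_j,y_{j+1}]$, a bad $j$ satisfies
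$$n_j\ge c\sqrt j+c2^{-j}|z_{j+1}-z_j|-C.\tag{8}$$
Cut $\{0,\dots,J\}$ between $j$ and $j+1$ for each bad $j$. This leaves intervals $[a,b]$, possibly single points. If $j$ is not bad, then $d\ge2^je^{-2\sqrt j}$ on $[y_j,y_{j+1}]$. So Lemma 3 applies on each interval when $j_0$ is large.

Across $[a,b]$, the oscillation of $f_t^+/f_t^-$ on $D(Cy_j)$ thus shrinks by a factor $Cy_a/y_b$. The first part of Lemma 3, applied to $G_t(\cdot,z_b)$ up to height $y_b/C$, bounds this factor by $C\hat G_t(z_a,z_b)$. Across a bad $j$, Lemma 2(c) gives a factor $Ce^{-cn_j}$. With $n=\sum_{j\text{ bad}}(n_j+1)$ and (8) we get $\omega_t\le e^{-cn}\Phi_t$, where
$$\Phi_t=\prod_{[a,b]}\hat G_t(z_a,z_b)\prod_{j\text{ bad}}C\exp\big(-c\sqrt j-c2^{-j}|z_{j+1}-z_j|\big).$$

We now bound $\sum_t\Phi_t^2$. Fix the set $\mathcal J$ of bad indices. Replace each $\hat G_t(z_a,z_b)$ by its maximum over the times at which $d_t(z_a)\asymp2^a$ and $d_t(z_b)\asymp2^b$. Since $z_0$ determines $t$, we may sum over the endpoints of the intervals in place of $t$, starting from the lowest.

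Each bad $j$ contributes $Ce^{-c\sqrt j}$. By Lemma 4(d), each interval contributes $C$, and the last one contributes $C(\|\nu\|+2^{\max\mathcal J}/N)$. As $\prod_j(1+Ce^{-c\sqrt j})<\infty$, summing over $\mathcal J$ gives
$$\sum_t\Phi_t^2\le C\|\nu\|+C\sum_{j<J}e^{-c\sqrt j}2^j/N\le Cs+o(1).$$

Finally, Harnack's inequality gives $\hat G_t(z_j,z_{j+1})\ge ce^{-Cn_j}$. With (4) this yields $\omega_t\le e^{Cn}\sqrt{\nu_t}$. A weighted geometric mean of our two bounds eliminates $n$, and gives $\omega_t^2\le\Phi_t^{2(1-\vartheta)}\nu_t^\vartheta$. Apply Hölder's inequality. ∎

### Going straight

A step is a *turn* if its direction differs from that of the previous step. Our aim is to show that turns have small weight when $\alpha$ is large. We start with some model pasts, which we call slits. In the table $k$ ranges over the nonnegative integers.

| slit | $S$ | $a$ | $\lambda$ |
|---|---|---|---|
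| straight | $\{-k\}$ | $\pm i$ | $0.71$ |
| $L_n$, $n=1,2,3$ | $\{0,-1,\dots,-n\}\cup\{-n+ki\}$ | $-i$ | $1.163,\ 1.055,\ 0.996$ |
| diagonal | $\{-k+ki\}$ | $-i$ | any number $>1$ |
| vertical | $\{ki\}$ | $-1$ | any number $>1$ |

**Lemma 6.** *In each case, if $M$ is large, every function $h$ which vanishes on $S$ and is positive and harmonic on $Q_M\setminus S$ satisfies $h(a)\le\lambda h(1)$.*

*Proof.* By Lemma 2(c), the positive harmonic function on $\mathbb Z^2\setminus S$ vanishing on $S$ is unique up to a factor. Moreover, $h(a)/h(1)$ tends to the corresponding ratio for this function as $M\to\infty$, uniformly in $h$. For the last two slits the ratio is $1$ by symmetry.

Let $F$ be this function for the straight slit, with $F(1)=1$. Let $\phi(z)$ be the probability that the walk from $z$ first hits $\{\dots,-1,0,1\}$ at $1$. By uniqueness, $F(z)-\phi(z)$ is a multiple of $F(z-1)$. Letting $z\to+\infty$ shows that $\phi(z)=F(z)-F(z-1)$.

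Put $q=3-2\sqrt2$. For a bounded function which is symmetric in the real axis and harmonic off it, $\Delta$ acts on the axis as the Fourier multiplier
$$-\sqrt{(4-\zeta-\zeta^{-1})^2-4}=-(1+\sqrt2)\sqrt{(1-\zeta)(1-q\zeta)(1-\zeta^{-1})(1-q\zeta^{-1})}.$$
This factorization identifies $\sum_k\phi(k+1)\zeta^k=((1-\zeta)(1-q\zeta))^{-1/2}$. Hence
$$\sum_kF(k+1)\zeta^k=\frac1{(1-\zeta)^{3/2}(1-q\zeta)^{1/2}},\qquad\sum_k\Delta F(-k)\zeta^k=(1+\sqrt2)\sqrt{\frac{1-q\zeta}{1-\zeta}}.$$
These formulas determine $F$ row by row. In particular $F(\pm i)=1/\sqrt2<0.71$.

Let $\Gamma$ be the inverse of $-\Delta$ with zero values on the straight slit, and put $b=\sqrt2-1$. Since $\Delta\phi(1)=-1/b$, we have $\Gamma(z,1)=b\phi(z)$. Removing the vertex $1$ gives
$$\Gamma(z,w)=\Gamma(z-1,w-1)+b\phi(z)\phi(w).$$
A last-step decomposition gives $\phi(z+1)=\Gamma(z,1)+\Gamma(z,i)+\Gamma(z,-i)$. Also, $\Gamma(z,i)-\Gamma(z,-i)$ is the half-plane Green function. Let $\mathbf a$ be the potential kernel, with $\mathbf a(1)=1$. For $z,w$ above the axis we obtain
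$$\Gamma(z,i)=\tfrac12[\phi(z+1)-b\phi(z)]+\tfrac18[\mathbf a(z+i)-\mathbf a(z-i)],$$
$$\Gamma(z,w+i)=\Gamma(z+i,w)+\Gamma(z-i,w)-\Gamma(z,w-i)+b[\phi(z+1)\phi(w)-\phi(z)\phi(w+1)].$$
The second identity is $\Delta_z\Gamma=\Delta_w\Gamma$. Rounded, these exact formulas give:

| $z$ | $i$ | $2i$ | $3i$ | $4i$ | $1+i$ | $1+2i$ | $1+3i$ |
|---|---|---|---|---|---|---|---|
| $F(z)$ | .70711 | 1.12132 | 1.42462 | 1.67336 | 1.20711 | 1.45711 | 1.68934 |
| $\Gamma(z,i)$ | .38880 | .21146 | .14564 | .11416 | .19331 | .16827 | .13675 |
| $\Gamma(z,2i)$ | .21146 | .51667 | .30481 | .22088 | | .29085 | .25162 |
| $\Gamma(z,3i)$ | .14564 | .30481 | .58734 | .36299 | | | .35230 |

Up to an isometry, the function for $L_n$ is $F_n=F-\sum_{k=1}^nc_k\Gamma(\cdot,ki)$, where the $c_k$ make it vanish at $i,\dots,ni$. The required ratio is $F_n(1+ni)/F_n((n+1)i)$. Solving the three linear systems gives, with numerators and denominators rounded,
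$$\frac{.8555}{.7367}<1.163,\qquad\frac{.7855}{.7459}<1.055,\qquad\frac{.7453}{.7501}<0.996.\qquad∎$$

For each slit other than the straight one, its *sector* consists of the positive real axis and the vertices strictly between that axis and $S$, going counterclockwise. The next lemma says that the slit is the worst past which leaves its sector free.

**Lemma 7.** *Fix such a slit, with its $a$ and $\lambda$, and let $M$ be large. Suppose that, after a lattice isometry:*

- *$\gamma_t=0$, and $\gamma_{t-1}=-1$ (for the vertical slit, $\gamma_{t-1}=i$);*
- *$K_t$ misses the part of the sector in $Q_M$;*
- *the vertex $M$ is joined to the target by a path which otherwise avoids $K_t\cup Q_M$.*

*Then $f_t^+(a)\le\lambda f_t^+(1)$.*

*Proof.* Let $\xi$ be the simple curve which follows $S$ from $0$ to $\partial Q_M$, then $\partial Q_M$ clockwise to $M$, and then the given path to the target. The sector lies on its right. Pick a vertex $w$ adjacent to $S$ on the left of $\xi$, near $\partial Q_{3M/4}$, and put $h(z)=\mathbb P_z[T(w)<T(\xi)]$. By Lemma 6, $h(a)\le\lambda h(1)$. If the claim fails, then for some $\mu>0$ the function $\psi=f_t^+-\mu h$ has $\psi(a)>0>\psi(1)$.

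The function $\psi$ is bounded and subharmonic off $\xi$. So some simple path from $a$ to $\xi$ has $\psi>0$ throughout, and thus avoids $K_t$. Together with the initial part of $\xi$ and the edge from $a$ to $0$, it forms a Jordan curve on whose vertices $\psi\ge0$. Let $Z$ be the right side of this curve. It contains $1$ but not $\gamma_{t-1}$.

The set $K_t\setminus\{0\}$ is connected. It can meet the curve only on $S$, and it cannot pass from there into $Z$ because the sector is free. So $Z$ contains no point of $K_t$, and is therefore bounded. The rest of $\xi$ ends in $K_t$, so it lies outside $Z$. Hence so does $w$. Thus $\psi$ is harmonic in $Z$ and $\psi(1)\ge0$, a contradiction. ∎

Fix $M$ for which Lemmas 6 and 7 hold, with $\lambda=1.001$ for the last two slits. The walker is *locked* if $K_t\cap(\gamma_t+Q_M)$ is a straight segment. A locked walker turns with probability at most $2\cdot0.71^\alpha$.

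Put $\theta_0=1/(100M)$ and let $\ell_0$ be a large multiple of $M^2$. Choose $M'\ge M$ for which Lemma 7 holds for the diagonal slit with $\lambda=1.001^{1/\ell_0}$.

Until the end of Lemma 10 we work under $\mathbf P^+$, with $\alpha$ large and $r$ an integer in $[1.3^\alpha,1.4^\alpha]$.

Let $R$ be an axis-parallel rectangle containing $p+Q_{9r}$, and let $O$ be its closed $r$-neighborhood. The *depth* of a point of $O$ is its distance from $\partial O$. We say that $p$ is *screened* at time $t$ if every lattice path from $p$ to $o$ meets $K_t\cup(\gamma_t+Q_{M'})$.

Suppose that $K_{t-1}$ misses $O$ and $\gamma_t\in O$. By symmetry, assume that the direction from $\gamma_t$ to the nearest point of $R$ is $e^{i\theta}$ with $0\le\theta\le\pi/4$. The *chord* is the part in $O$ of the column through $\gamma_t$. Consider three situations.

1. $\theta\ge\theta_0$.
2. $\theta<\theta_0$, and the column has no other vertex of $K_t$ within distance $2M$ of $\gamma_t$.
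3. $\theta<\theta_0$, the walker has since moved only along the column and within distance $2M$ of the chord, and we condition on its next step being horizontal.

**Lemma 8.** *In each situation there is a continuation of at most $\ell_0$ steps after which the walker is locked. If it then goes straight for $\theta_0r/10$ steps, it stays locked, and the midpoint of this run has depth at least $cr$. With probability at least $c\,1.25^{-\alpha}$, the walker follows the continuation until it ends or $p$ is screened.*

*Proof.* If no neighbor has more than $\lambda\ge1$ times the $f_t^+$-value of a given move, that move has probability at least $\lambda^{-\alpha}/3$. Call $\lambda$ its *cost*. In each use of Lemma 7 below, the vertex corresponding to $M$ is joined to $p$ by a free path in $O$ outside the square. So the last hypothesis of that lemma holds as long as $p$ is not screened.

*Situation 1.* At bounded distances, $O$ contains $\gamma_t+\{x+iy:x\ge0,\ x+y\ge1\}$. In particular the entering step went right or up. First choose, repeatedly, the better of the moves right and up.

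After an upward step, the only other competitor is the move left. The reflected diagonal slit, with radius $M'$, bounds the cost by $1.001^{1/\ell_0}$. After a rightward step, the only other competitor is the move down. If this was the $n$-th rightward step, the entering step included, then the sector of $L_{n\wedge3}$ is free. So the costs are $1.163$, then $1.055$, and then $1$.

After $O(M/\theta_0)$ steps the depth exceeds $10M$. From then on the square of radius $M$ around the tip contains only our monotone path. Continue until $x-y$ is at least all, or at most all, of its previous $2M$ values. This takes $O(M^2)$ steps, since otherwise its range over successive blocks of $2M$ steps would keep shrinking.

By symmetry, suppose $x-y$ is at a maximum. The last step then went right, and the nearby past lies in the cone $\{x\le y\le0\}$ based at the tip. Go right $3M$ times. The move down is no better, by $L_3$. Against the move up, the first two steps cost $1.001$ each by the reflected diagonal slit, and the others cost $1$ by the reflected $L_3$. The total cost is at most $1.163\cdot1.055\cdot1.001^3<1.25$.

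*Situations 2 and 3.* By the choice of $\theta_0$, all vertices to the right of the column and within $20M$ of the chord lie in $O$. In situation 2, go right $3M$ times. The slits $L_n$ and their reflections bound the total cost by $1.163\cdot1.055$. In situation 3, either the move left is unavailable or the vertical slit applies. So the horizontal step goes right with probability at least $\frac12\,1.001^{-\alpha}$, and we continue as in situation 2.

In all cases the final direction has an inward component of at least $\frac12\theta_0$. The claims about the run follow because $O$ contains a disc of radius $r$ tangent at any given boundary point. ∎

### Turns have small weight

Put $\eta=\alpha^{-c_1}$, where $c_1<1/2$ is a small constant chosen at the end. A *box* $V$ is a square of side $r$, whose center $p$ we round to a vertex. We consider boxes in $B(0,2\delta N)$ with $\operatorname{Im}p\ge Cr$.

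The next lemma says that, before reaching a box, the path spends a fair amount of weight nearby without turning.

**Lemma 9.** *For each box $V$ one can discard a random set of turns, of expected weight at most $Ce^{-c/\eta}\,\mathbf E^+\nu(B(p,Cr))$, so that the following holds.*

*If $V$ contains an undiscarded turn, there are a time $\sigma$ before the path visits $V$ and a disc $U\subset B(p,20r)$ of radius at least $c\eta r$ such that, with $E$ the set of steps in $U$ before $\sigma$:*

*(a) $\max_{B(p,2r)}u_\sigma^2\le\eta^{-C}\nu(E)$;*

*(b) either all turns in $4U$ are discarded, or there is no turn in $4U$ before $\sigma$ and $\max_{4U}u_\sigma^2\le C\nu(E)$.*

*Proof.* Let $t_0$ be the first time the path comes within $100r$ of $p$. We may assume $t_0\le\tau$. Put $\mathsf m=u_{t_0}(p)$. By Harnack's inequality, (3) and Lemma 4(a),
$$\max_{B(p,50r)}u_{t_0}\le C\mathsf m,\qquad\mathbb P_o[T(B(p,20r))<T(K_{t_0})]\le C\mathsf m,\qquad\mathsf m^2\le C\nu(B(p,Cr)).\tag{9}$$

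*The procedure.* Start with $R=p+Q_{10r}$. An *episode* begins whenever the path enters $O$. At its end we shrink $R$ so that $O$ is free again. We describe an episode on the left side of $O$. The *window* consists of the rows within $8r$ of $p$.

In situations 1 and 2 we make an *attempt*: we watch whether the walker follows the continuation of Lemma 8. If it does, the next $\theta_0r/10$ steps are called the *final run*. If it does not, we move all four sides of $R$ inward by $\ell_0+10M+2$.

Otherwise $\theta<\theta_0$ and the column is blocked within $2M$ of the entry point, say below it. Let $d$ be the distance of the column from the left side of $O$. Follow the walker while it moves along the column.

- If it steps off the column before reaching depth $10M$, that step begins an attempt in situation 3.
- If it reaches depth $10M$, it is locked, and stays so while it goes straight to the top of the window. If $d>\eta r$, this stretch is the final run. If $d\le\eta r$ and the walker turns on the way, we call the episode a *break* and move the left side in by $d+2$.
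- If $d\le\eta r$ and the walker reaches the top of the window, we call the episode a *pass* and move the left side in by $d+1$.

The procedure ends, at a time $\sigma$, when the first of the following happens (or at time $\tau$, if that comes earlier).

- *Failure:* $\lceil1.27^\alpha\rceil$ attempts have been unsuccessful, or the final run contains a turn, or breaks have moved the sides by more than $0.997^\alpha r$ in total.
- *Screening:* $p$ is screened during an episode.
- *Run:* the final run is completed.
- *Sweep:* some side has moved by $r/2$.

Until then, $R$ contains $p+Q_{9r}$ and the path has not entered $R$. So if $V$ contains a step, one of the four endings has occurred.

*Failure.* Condition on the past at $t_0$. All attempts are unsuccessful with probability at most $(1-c\,1.25^{-\alpha})^{1.27^\alpha}$. A locked stretch of at most $30r$ steps contains a turn with probability at most $60r\cdot0.71^\alpha\le60\cdot0.994^\alpha$. The number $d$ is known before such a stretch begins, and the sides move by $O(r)$ in total. So the expected displacement due to breaks is at most $C\,0.994^\alpha r$. By Markov's inequality, failure has probability at most $e^{-c\alpha}$. On failure we discard all turns in $V$. By (6) and (9) they weigh at most $C\mathsf m^2$.

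*Screening.* By Beurling's estimate, $G_\sigma(x,p)\le Cr^{-1/2}$ for $x\in\gamma_\sigma+Q_{M'}$. By Lemma 4(a), $u_\sigma(x)^2\le C\nu(B(p,Cr))$ for these $x$. Every walk from $p$ to $o$ visits one of them, so $u_\sigma(p)^2\le Cr^{-1}\nu(B(p,Cr))$. Discard all turns in $V$. By (6) and (3) they weigh at most $Cu_\sigma(p)^2$.

*Run.* The run passes straight through a disc $B(z,\eta r/2)$ which contains no other part of the path, with $z$ at depth at least $\eta r$. Let $U=B(z,c\eta r)$, and let $t$ be the time at which the run enters $U$. Lemma 2(a) for the straight slit gives $\max_{4U}u_t\le Cu_t(z)$.

The steps in $U$ destroy all remaining closed walks from $o$ which meet the middle half of the diameter they traverse. By Harnack's inequality and (3), these walks have mass at least $cu_t(z)^2$. So $\nu(E)\ge cu_t(z)^2$, which gives (b).

Since $O$ is convex, a Harnack chain of length $C\log(1/\eta)$ on one side of the run joins $z$ to $p$. Thus $u_\sigma(p)\le u_t(p)\le\eta^{-C}u_t(z)$, which gives (a).

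*Sweep.* Say the left side has moved by $r/2$. Let $x_1<x_2<\cdots$ be the columns of its passes. Let $e_j$ be its displacement between passes $j$ and $j+1$. Attempts and breaks moved it by at most $C1.27^\alpha+0.997^\alpha r\le e^{-c\alpha}r$ in all. So $\sum e_j\le e^{-c\alpha}r$, and the passes cut the swept region into strips of width at most $2\eta r$.

Let $z$ be in the row of $p$, at distance $r/4$ to the right of the initial left side of $O$. Put $U=B(z,r/100)$ and discard all turns in $10U$, whenever they occur. This gives (b). The discarded turns between $x_j$ and $x_{j+1}$ are of two kinds.

- Those before pass $j+1$ come after pass $j$ and lie within $e_j$ of it. Once pass $j$ is complete, gambler's ruin gives $u\le C\mathsf me_j/r$ there.
- Those after pass $j+1$ lie in the middle of a corridor of width $w_j=x_{j+1}-x_j$ and length $16r$. There $u\le C\mathsf me^{-cr/w_j}$.

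By (6) and (9), the discarded weight is at most
$$C\mathsf m^2\sum_j\big(e_j/r+e^{-cr/w_j}\big)\le Ce^{-c/\eta}\mathsf m^2.$$

For (a), let $t\le\sigma$ be the first time that $d_t(z)\le\rho:=r/(100\Lambda)$. Lemma 4(a) gives $\nu(E)\ge cu_t(z)^2$. The passes advance by at most $2\eta r\ll\rho$ at a time. So at time $t$ the $\rho/2$-neighborhood of the segment from $z$ to $p$ is still free. Hence $u_t(z)\ge cu_t(p)\ge cu_\sigma(p)$.

Adding the discarded weights and using (9) completes the proof. ∎

**Lemma 10.** *For large $\alpha$, the set $\mathcal T$ of turns satisfies $\mathbf E^+\nu(\mathcal T)\le\exp(-\alpha^c)\,s+o(1)$.*

*Proof.* Take nested partitions of the lattice into boxes of sides $r_k=\lceil1.3^\alpha\rceil\lfloor\alpha\rfloor^k$, for $0\le k\le k_*$. We can arrange that $r_{k_*}\le1.4^\alpha$ and $k_*\asymp\alpha/\log\alpha$.

Discard the turns within $Cr_{k_*}$ of the real axis. By (6) they weigh $o(1)$. Discard also the turns given by Lemma 9, for all boxes of all levels. Their expected weight is at most $Ck_*e^{-c/\eta}\,\mathbf E^+\|\nu\|$.

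Call a box $V$ *live* if it contains a remaining turn. In that case let $t(V)$ be the time of the first one, and put
$$\mu(V)=\max_{B(p,2r)}u_{t(V)}^2,\qquad Z_k=\sum_{V\text{ live, of level }k}\mu(V).$$
By Lemma 4(c), the remaining turns weigh at most $CZ_0$. By Lemma 9(a), $\mu(V)\le\eta^{-C}\nu(E(V))$. The sets $E(V)$ of one level have bounded overlap, so $Z_k\le\eta^{-C}\|\nu\|$. We claim that
$$\sum_{j<k}Z_j\le\eta^{-C}Z_k.\tag{10}$$

Fix a live box $V$ of level $k$, and consider the live boxes $V'\subset V$ of lower levels. First take those for which $E(V')$ contains a step before $t(V)$. Such a box of level $j$ lies within $Cr_j$ of $K_{t(V)}$, and $t(V')\ge t(V)$. By Lemma 4(b), these boxes contribute at most $C(r_j/r_k)^{1/2}\mu(V)$ at level $j$, and $C\mu(V)$ in all.

Go through the other boxes from the highest level down. *Keep* $V'$ if $E(V')$ is disjoint from $E(V'')$ for every kept $V''$ of higher level. The kept sets have bounded overlap, and consist of steps in $B(p,r_k)$ from time $t(V)$ on. So Lemma 4(c) gives
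$$\sum_{V'\text{ kept}}\nu(E(V'))\le C\mu(V).$$
The kept boxes therefore contribute at most $\eta^{-C}\mu(V)$.

A box $V'$ of level $j$ which is not kept shares a step with a kept $V''$ of some level $l>j$. Since $\eta r_l\gg r_j$, the disc defining $\mu(V')$ lies in $2U(V'')$, and within $Cr_j$ of $K_{\sigma(V'')}$. As $V'$ is live, the second alternative of Lemma 9(b) holds for $V''$, and $t(V')\ge\sigma(V'')$. By Lemma 4(b), the boxes attached in this way to $V''$ contribute at most
$$\sum_{j<l}C\Big(\frac{r_j}{\eta r_l}\Big)^{1/2}\nu(E(V''))\le C\nu(E(V'')).$$
Summing over $V''$ and then over $V$ proves (10).

By (10), the partial sums of the $Z_k$ grow by a factor of at least $1+\eta^C$ at each level. Hence
$$Z_0\le(1+\eta^C)^{-k_*}\eta^{-C}\|\nu\|.$$
The exponent $C$ does not depend on $c_1$. Choose $c_1$ so that $\eta^C\ge\alpha^{-1/2}$, and recall that $\|\nu\|\le Cs+o(1)$. ∎

*Proof of Theorem 2.* Fix the past at a time $t<\tau$. The law of the next move under $\mathbf P^-$ is its law under $\mathbf P^+$ tilted by $e^\psi$, where $\psi=\alpha\log(f_t^-/f_t^+)+\text{const}$. Choose the constant so that $\psi$ vanishes at the straight move, or at some possible move if the straight one is impossible.

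Then $|\psi|\le|\alpha|\omega_t\le1$ for large $N$, and $\psi=0$ unless the step is a turn. The relative entropy of this step is
$$\log\mathbf E^+e^\psi-\mathbf E^+\psi\le\mathbf E^+[e^\psi-1-\psi]\le\mathbf E^+\psi^2.$$
The chain rule, Lemma 5 and Jensen's inequality give
$$H_N\le\alpha^2\,\mathbf E^+\sum_{t\in\mathcal T}\omega_t^2\le C\alpha^2(s+o(1))^{1-\vartheta}\big(\mathbf E^+\nu(\mathcal T)\big)^\vartheta.$$
For large $\alpha$ apply Lemma 10. For all other $\alpha$ use $\nu(\mathcal T)\le\|\nu\|\le Cs+o(1)$. ∎

*Proof of Theorem 1.* If $s\le a^2$ and $|W|\le a$ on $[0,s]$, the hull at time $s$ has radius at most $4a$ [L05]. Fix a small $a<\delta/4$. The event that the stopped driving function is positive at time $s\le a^2$ is then determined by $\gamma[0,\tau]$. By Theorem 2 and Pinsker's inequality, its probabilities under $\mathbf P^+$ and $\mathbf P^-$ differ by at most $C|\alpha|\sqrt{\varepsilon(\alpha)s}+o(1)$.

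By assumption and by reflection, the two limits are $\mathrm{SLE}_\kappa$ from $0$ to $\pm1$. Until the target is reached or disconnected from $\infty$, their driving functions satisfy [SW]
$$dW=\sqrt\kappa\,dB+\frac{\kappa-6}{W-Y}\,ds,\qquad dY=\frac{2\,ds}{Y-W},\qquad Y_0=\pm1.$$
So as $s\to0$, outside an event of probability $O(s)$,
$$W_s=\sqrt\kappa B_s\pm(6-\kappa)s\,(1+O(s^{1/3})).$$
If $\kappa=0$, the two limiting probabilities are $1$ and $0$, which is impossible for small $s$. If $\kappa>0$, their difference divided by $\sqrt s$ tends to $(6-\kappa)\sqrt{2/(\pi\kappa)}$. This proves $(\kappa-6)^2\le C\kappa\alpha^2\varepsilon(\alpha)$.

For $\kappa=6/(2\alpha+1)$ and $\alpha\ne0$, the inequality reads
$$\frac{24}{2\alpha+1}\le C\varepsilon(\alpha).$$
This is false when $\alpha$ is close to $-1/2$ and when $\alpha$ is large. ∎
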